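\documentclass[prd,aps,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\V{{\cal V}}

\begin{document}

\title{Highly damped ringing of Kerr black holes:\\
Excitation by a plunging particle and the start of ringdown}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ringdown of a black hole is modeled by a series of quasinormal modes with constant amplitudes. The time at which this series starts to converge depends on the excitation of the highest overtones. For a particle plunging into a Schwarzschild black hole, it was recently found to be set by the arrival of the particle at the singularity. We solve the Kerr problem for equatorial plunges with zero or small angular momentum. The result covers every subextremal rotation rate and scalar, electromagnetic and gravitational perturbations. We obtain the large-damping asymptotics of the excitation factors and of the excitation coefficients of the nonaxisymmetric prolate modes. Their series converges after an explicit retarded time and diverges before it. That time is set by a complex point of the geodesic, the root of $r^3+(a^2+L^2)r+2Ma^2=0$ in the upper half-plane, and not by the ring singularity. For $L=0$ and slow rotation, convergence starts earlier than the Schwarzschild rule predicts, by about $0.417M(a/M)^{4/3}$.
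\end{abstract}

\maketitle

\section{Introduction}

A perturbed black hole relaxes through damped oscillations, its quasinormal modes (QNMs). Tests of the Kerr geometry fit the signal with several overtones of constant amplitude, so one needs to know from what time such a series converges. In perturbation theory the amplitude of the $n$th overtone is the {\it excitation coefficient} $C_n$. It is the product of an {\it excitation factor} $B_n$, which depends only on the geometry, and an integral over the source \cite{Leaver}.

Berti and Cardoso \cite{BC} computed the Kerr excitation factors of the lowest modes, and derived the large-$n$ behavior of $B_n$ for static black holes. They conjectured that $B_n\sim1/n$ for Kerr as well. They also observed that convergence cannot be decided without the large-$n$ behavior of the source integral, and proposed particles plunging into Kerr black holes as a test case. Later calculations reached higher overtones \cite{Oshita21} and gave the first few $C_n$ for infalling particles \cite{ZBC}.

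The source-independent part of the problem is now well studied. The highly damped Kerr frequencies were found numerically in \cite{BCY} and analytically by Keshet and Hod \cite{KH}, who adapted the monodromy method of \cite{MN}. Hatsuda \cite{Hatsuda} has developed their expansion systematically. Keshet and Neitzke \cite{KN} obtained the scattering amplitudes in the same limit. Convergence of the QNM series for the Green's function has been studied for Schwarzschild \cite{AW1,DeAmicis} and for Kerr \cite{Oshita26,AW2,CKB}, where it is governed by a ``bounce radius''. These results concern an impulse. They do not settle the question for a plunge, because the convergence time for an impulse grows without bound as it approaches the horizon.

The closest earlier result is due to Kuntz \cite{Kuntz}. For a plunge into a {\it Schwarzschild} black hole, he found that the series converges once the retarded time exceeds the advanced time $v_S$ at which the particle reaches $r=0$. The use of this prescription on critical Kerr plunges, a different class of orbits from ours, is examined in \cite{Wu}. To our knowledge, the asymptotics of $C_n$ and the sharp convergence time have not been derived for any plunge into a rotating black hole.

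Here we derive both for equatorial plunges with zero or small angular momentum (Theorem~\ref{thC}). No restriction to slow rotation is needed. Along the way we obtain $B_n$ with an error bound, and show that in the normalization of \cite{BC} it decays exponentially at every nonzero rotation rate (Theorem~\ref{thB}).

Sec.~\ref{toy} illustrates the mechanism with an elementary example. Sec.~\ref{formalism} sets up the Kerr problem, and Sec.~\ref{results} states and discusses the results. The proofs are in the Appendices: \ref{geom} treats the complex $r$-plane, \ref{wkb} the modes, and \ref{source} the source integral.

\section{A simple example: a linear potential}
\label{toy}

The equation $y''=xy$ has the solutions $y_j=e^{2\pi ij/3}{\rm Ai}(e^{2\pi ij/3}x)$, $j=0,1,2$. Each decays in one sector of the complex plane, and their sum is zero. Their combined overlap with a source $e^{\eta x}$ is
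\be
{\cal J}(\eta)=\sum_j\int_{x_0}^{\infty e^{-2\pi ij/3}}y_j\,e^{\eta x}dx\,.
\ee
Since $\sum y_j=0$, this does not depend on the junction $x_0$, and integration by parts gives no boundary terms. Hence ${\cal J}'=\eta^2{\cal J}$. Using $\int_0^\infty{\rm Ai}\,dx=1/3$ we get
\be\label{airy}
{\cal J}(\eta)=e^{\eta^3/3}\,.
\ee
The exponent is the stationary value of $\eta x-\frac23x^{3/2}$, and the overlap never vanishes. We will see that the Kerr source integral reduces to two such overlaps, located at a pair of complex turning points.

\section{Kerr black holes excited by a particle}
\label{formalism}

\subsection{Modes and excitation factors}

We set $G=c=2M=1$ and take $0<a<1/2$. Let $\Delta=r^2-r+a^2$, $b=\sqrt{1-4a^2}$ and $r_\pm=(1\pm b)/2$. For $s=0,-1,-2$ the radial Teukolsky equation \cite{Teuk} is
\be\label{teuk}
\Delta^{-s}(\Delta^{s+1}R')'+\left[\frac{K^2-is(2r-1)K}{\Delta}+4is\omega r-A-a^2\omega^2+2am\omega\right]R=0\,,
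\ee
with $K=(r^2+a^2)\omega-am$. We write $k=i\omega$. Large damping means $\re k\to+\infty$ with $\im k=\re\omega$ bounded. In this limit there is, for each integer $p\ge0$, one {\it prolate} branch of the angular eigenvalue,
\be\label{prolate}
A=\nu ak+O(1)\,,\qquad \nu=2p+1
\ee
(see \cite{BCC} and Appendix~\ref{angular}). We label towers of modes by $p$. For even $p$ we normalize the spheroidal harmonic to unity at the equator. We take $m<0$, since the towers with $m>0$ follow from the symmetry $(m,\omega)\to(-m,-\bar\omega)$.

The exponents of (\ref{teuk}) at $r_+$ are $\mu$ and $-s-\mu$. Here
\be\label{mu}
\mu=(kr_+-iam)/b\,,\qquad\hbox{and we define}\qquad \Lambda=e^{4\pi i\mu}\,.
\ee
For $m<0$ and $\re\omega\ge0$ we have $|\Lambda|\le e^{-4\pi a|m|/b}<1$. The ingoing solution $R_{\rm in}$ has the exponent $-s-\mu$, and at infinity
\be\label{norm}
R_{\rm in}\sim A_{\rm in}\,r^{-1-k}e^{-kr}+A_{\rm out}\,r^{-1-2s+k}e^{kr}\,.
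\ee
The QNMs are the zeros $k_n$ of $A_{\rm in}$. As in \cite{BC},
\be\label{BC}
B_n=\left.\frac{A_{\rm out}}{2k\,dA_{\rm in}/dk}\right|_{k_n},\qquad
C_n=B_n\,\frac{I[R_{\rm in}]}{A_{\rm out}}\,,
\ee
where $I$ is the source integral. Far from the black hole a mode contributes $C_ne^{-k_nu}r^{-1-2s}$, where $u=t-r-\ln r$ is the retarded time.

\subsection{The source}

The function
\be
q=(r^2+a^2)^2-a^2\Delta=r(r^3+a^2r+a^2)
\ee
equals $r^2g_{\phi\phi}$ on the equator. An ingoing equatorial geodesic with specific energy $E\ge1$ and angular momentum $L$ obeys
\be\label{geo}
\frac{dt}{dr}=-\frac{Eq-aLr}{\Delta\sqrt\V}\,,\qquad
\frac{d\phi}{dr}=-\frac{aEr+L(\Delta-a^2)}{\Delta\sqrt\V}\,,
\ee
where $\V=E^2q-2aELr+L^2(a^2-\Delta)-r^2\Delta$. Expanding both sides verifies the identity
\be\label{ident}
(Eq-aLr)^2-q\V=\Delta r^2(q+L^2r^2)\,.
\ee

The highest derivatives in Teukolsky's source \cite{Teuk,ST} form the operator $(u_{\bar m}\,n\cdot\partial-u_n\,\bar m\cdot\partial)^{|s|}$. The tetrad components of the four-velocity are $u_{\bar m}=i(aE-L)/(\sqrt2r)$ and $u_n=[aL+\sqrt\V-(r^2+a^2)E]/(2r^2)$. We integrate by parts against the mode, with weight $\Delta^sr^{2|s|}$, and drop a constant proportional to the mass or charge of the particle. This gives
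\be\label{I}
I[R]=\int_{r_+}^\infty\frac{r^2dr}{\sqrt\V}\,e^{kt-im\phi}
\left\{r^{-|s|}\left[\frac{a\sqrt\V-Lr^2}{\Delta}\,k-(aE-L)\partial_r\right]^{|s|}+\dots\right\}R\,.
\ee
In the omitted terms, at least one factor $k$ or $\partial_r$ is replaced by a bounded coefficient or by a derivative of the harmonic, which is $O(k^{1/2})$. Their coefficients are rational in $r$ and $\sqrt\V$, with poles only at $r\Delta=0$. We need nothing else about them.

The integral converges at infinity for $\re k>0$. At the horizon it is defined, as usual \cite{Leaver,ZBC}, by analytic continuation in the exponent of $r-r_+$.

\section{Excitation at large damping}
\label{results}

\subsection{Excitation factors}

Let $r_t$ be the zero of $q$ in the upper half-plane. It lies in the first quadrant. Define
\be\label{zeta}
\zeta=\lim_{r\to\infty}\left[\int_{r_t}^r\frac{\sqrt q}{\Delta}dr'-r-\ln r\right],\quad
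\zeta_1=\frac a2\int_{r_t}^\infty\frac{dr}{\sqrt q}\,,\quad
\zeta_2=a\int_{r_t}^\infty\frac{r\,dr}{\Delta\sqrt q}\,.
\ee
The paths run in the upper half-plane to the right of $r_t$, with $\sqrt q\sim r^2$. Put $\tau=-2\im\zeta$ and $\varpi=2\im\zeta_2/\tau$.

\begin{theorem}\label{thB}
For every $0<a<1/2$ one has $\tau>0$, $\varpi>0$ and $\re\zeta<0$. Fix $s$, $p$, $m<0$ and a constant $C>|m|\varpi$. The sufficiently damped QNMs on the branch (\ref{prolate}) with $0<\re\omega<C$ are simple, and they form the sequence
\be\label{kn}
k_n=\frac{(n+\frac12)\pi+2\nu\im\zeta_1}{\tau}-im\varpi+O(1/n)\,.
\ee
With $\Lambda_n=\Lambda(k_n)$, their excitation factors are
\be\label{Bn}
B_n=\left(\frac{a^2}{4}\right)^{s}\frac{\Lambda_n-1}{4\tau k_n}\,
e^{2(k_n\zeta+\nu\zeta_1-im\zeta_2)}\,[1+O(1/n)]\,.
\ee
\end{theorem}

The label $n$ need not equal the conventional overtone index. Eq.~(\ref{kn}) is the Keshet--Hod spectrum. Eq.~(\ref{Bn}) is in substance the residue of the reflection amplitude of \cite{KN}, and an exponential dependence of the residues on $n$ also underlies the bounce radii of \cite{Oshita26,AW2,CKB}. We prove the theorem with error bounds because the source integral requires them.

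Since $\re\zeta<0$, the conjecture $B_n\sim1/n$ fails in the normalization (\ref{norm}) for every $a\neq0$. The $1/n$ law is recovered if the tortoise coordinate is shifted by $\re\zeta$.

The transformation to the Sasaki--Nakamura formalism provides a check. By Appendix C of \cite{BC} and Eq.~(\ref{prolate}), it multiplies $B_n$ by $(a^2/4)^{|s|}[1+O(1/n)]$. This cancels the prefactor in (\ref{Bn}), so the Sasaki--Nakamura factors have the same asymptotics for all three spins.

\subsection{Excitation coefficients}

Let $r_c$ be the root in the upper half-plane of
\be\label{rc}
r^3+(a^2+L^2)r+a^2=0\,,
\ee
that is, of $g_{\phi\phi}=-L^2$. For $L=0$ it equals $r_t$. By (\ref{ident}) we can choose the sign of $\sqrt q$ so that $dt/dr=\sqrt q/\Delta$ at $r_c$. Continue $t(r)$ and $\phi(r)$ from the exterior through the upper half-plane, and define
\be\label{U}
U=t(r_c)-\int_{r_t}^{r_c}\frac{\sqrt q}{\Delta}\,dr+\zeta\,,\qquad u_*=\re U\,.
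\ee
Our main result is the following.

\begin{theorem}\label{thC}
For every $0<a<1/2$ and $E\ge1$ there is an $L_0>0$ with the following property. If $|L|<L_0$, $s\in\{0,-1,-2\}$, $m<0$ and $p$ is even, then
\be\label{Cn}
C_n=k_n^{|s|-3/2}\left[\Lambda_nK_+e^{k_nU}+K_-e^{k_n\bar U}\right][1+o(1)]
\ee
with nonzero constants $K_\pm$. The ratio of the modulus of the first term to that of the second tends to a limit smaller than one. Consequently, for large $n$, $|C_ne^{-k_nu}|$ lies between two positive multiples of
\be\label{terms}
n^{|s|-3/2}\,e^{-\pi n(u-u_*)/\tau}\,.
\ee
The series $\sum C_ne^{-k_nu}$ therefore converges absolutely for $u>u_*$ and diverges for $u<u_*$.

For $L=0$ one has $U=t(r_t)+\zeta$ and
\be\label{K}
K_+(m)=-\frac{\sqrt\pi}{2a\tau}(-2i)^{|s|}\,h\,r_t^2\,e^{\nu\zeta_1-im[\zeta_2+\phi(r_t)]}\,,\qquad
K_-(m)=\overline{K_+(-m)}\,.
\ee
Here $h^2=\Delta(r_t)/q'(r_t)$, with the sign of $h$ fixed by Eq.~(\ref{h}).
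\end{theorem}

For odd $p$ the harmonic is suppressed at the equator, and the proof gives only convergence for $u>u_*$. Normalizing the harmonics on the sphere changes $C_n$ by a power of $n$, which does not affect $u_*$.

\subsection{The start of ringdown}

The time $u_*$ depends only on the black hole and the geodesic, and not on $s$, $m$ or $p$. It has a simple interpretation. A highly damped mode has the phase $k(t-\int\sqrt q\,dr/\Delta)$, and $r_c$ is the point where this phase is stationary along the complexified worldline.

To compare with the Schwarzschild rule, introduce the usual tortoise coordinate
\be\label{rstar}
r_*=r+\ln(r-r_+)+\frac{r_-}{b}\ln\frac{r-r_+}{r-r_-}\,.
\ee
For $L=0$ the advanced time $t+r_*$ is regular at both horizons. Let $v_S$ be its value when the particle reaches the ring singularity. We show in Appendix~\ref{slow} that, as $a\to0$,
\be\label{small}
u_*=v_S-\frac{\sqrt\pi\,\Gamma(1/3)}{8\,\Gamma(5/6)}\,a^{4/3}+o(a^{4/3})\,.
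\ee
Restoring units, $v_S-u_*\simeq0.417M(a/M)^{4/3}$. The time found in \cite{Kuntz} is recovered in the limit. However, the rule $u_*=v_S$ fails already for slow rotation, and the correction is not analytic in $a$.

\section{Conclusions and outlook}

We have found the large-damping asymptotics of the excitation coefficients for a family of plunges into Kerr black holes of any subextremal spin. They give the exact time at which the corresponding overtone series starts to converge for an equatorial observer. Before $u_*$ the terms are unbounded, so no constant-amplitude expansion that contains these modes can converge term by term.

Several questions remain open. We have not quantified $L_0$, so the theorem does not cover the plunge from the innermost stable circular orbit. For larger $|L|$ we expect other stationary points of the phase, including $r=0$, to take over. We have treated only the prolate towers with $m\ne0$, one at a time. Reconstructing the waveform would also require the branch cut, the sum over multipoles, and other families of modes, such as the oblate family discussed in \cite{AW2}.

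\appendix

\section{The complex $r$-plane}
\label{geom}

The level curves constructed here are those drawn in \cite{KN}. We need to locate them for every value of $a$.

The zeros of $q$ are $0$, $-\xi_0$, $r_t$ and $\bar r_t$. They satisfy
\be\label{roots}
a^2=\frac{\xi_0^3}{1-\xi_0}\,,\quad 0<\xi_0<\frac12\,,\quad 2\re r_t=\xi_0\,,\quad
|r_t|^2=a^2+\xi_0^2=\frac{a^2}{\xi_0}\,,\quad \Delta(r_t)=\frac{a^2}{r_t^2}\,.
\ee
We introduce
\be
\rho=r+\frac{a^2}{r^2+a^2}\,,\qquad\hbox{so that}\qquad q=r(r^2+a^2)\rho\,,\quad r\Delta=(r^2+a^2)(\rho-1)\,.
\ee
In the first quadrant we take $\sqrt q=r^{1/2}(r^2+a^2)^{1/2}\rho^{1/2}$ with principal roots. We set $dz=\sqrt q\,dr/\Delta$ and $F=\re\int_{r_t}^r dz$.

\subsection{Curves on which $\rho$ is real}

On the real line $\rho=1$ at $0$ and $r_\pm$. The derivative $\rho'$ has at most two real zeros, since they solve $(r^2+a^2)^2=2a^2r$. So $\rho$ has a local maximum at some $r_1\in(0,r_-)$, where $\rho>1$, and a local minimum at some $r_2\in(r_-,r_+)$, where $0<\rho<1$.

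Suppose $\rho$ is real at $r=\alpha+i\beta$ with $\beta>0$. Then $r$ is a root of the real cubic $r^3-\rho r^2+a^2r+a^2(1-\rho)$. Calling the real root $-\xi$, we have
\be
2\alpha=\frac{a^2}{\xi^2+a^2}\,,\quad \rho=2\alpha-\xi\,,\quad |r|^2=a^2+2\alpha\xi\,,\quad r^2+a^2=2\alpha(r-\xi)\,.
\ee
These points form three arcs:
\begin{itemize}
\item $\gamma_1$ runs from $r_t$ to $r_2$. On it $0<\rho<\rho(r_2)$ and $0<\xi<\xi_0<2\alpha$.
\item $\gamma_2$ runs from $r_t$ to $ia$. On it $\rho<0$ and $\xi>\xi_0>2\alpha$.
\item $\gamma_3$ runs from $r_1$ to $ia$. On it $\rho>\rho(r_1)$ and $\xi<-r_+$, so that $2\alpha<\xi_0$.
\end{itemize}
Together with $[r_1,r_2]$ they bound a region ${\cal O}$ in which $\im\rho<0$. In the rest of the upper half-plane $\im\rho>0$.

On the arcs $\rho'=2i\beta(r+\xi)/(r^2+a^2)$. With $\theta=\arg r\in(0,\pi/2)$, this gives
\be\label{dz}
\frac{dz}{d\rho}=(\hbox{positive})\times\frac{\rho^{1/2}e^{i\Theta}}{i(\rho-1)}\,,\qquad
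\Theta=\frac{\theta+\arg(r-\xi)}{2}+\theta-\arg(r+\xi)\,.
\ee
We can now read off the sign of $F$ on each arc, as seen from ${\cal O}$.

On $\gamma_1$ we have $0<\arg(r+\xi)<\theta<\arg(r-\xi)<\pi-\theta$. Hence $0<\Theta<\pi$, and this also holds in the limit $r\to r_t$. So $F$ decreases from $r_t$ to $r_2$, and $F<0$.

On $\gamma_2$ we have $\arg(r-\xi)>\pi-\theta$, so $\pi/2<\Theta<5\pi/4$. Also $\rho^{1/2}=-i|\rho|^{1/2}$. So $F$ increases from $r_t$ to $ia$, and $F>0$.

On $\gamma_3$ we have $4|r|^2=4a^2\Delta(|\xi|)/(\xi^2+a^2)<(|\xi|-\frac12)^2/\xi^2<\xi^2$. Hence $\arg(r-\xi)<\pi/6$ and $\arg(r+\xi)>5\pi/6$, which gives $-\pi<\Theta<0$. So $F$ decreases from $r_1$ to $ia$, and $F>F(ia)>0$.

\subsection{The curves $F=0$}
\label{lens}

On the real axis $F$ increases on $(r_1,r_-)$. It decreases from $+\infty$ to $-\infty$ on $(r_-,r_+)$, with a zero $r_i<r_2$. It increases from $-\infty$ to $+\infty$ on $(r_+,\infty)$, with a zero $r_o$.

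Two rays from $r_t$ will also be needed. Write $z'=\sqrt g/(J-1)$, where $g=q/r^2$ and $J=r+a^2/r$. Then $\im g=\beta(2\alpha-a^2/|r|^2)$. For $\alpha\le\re r_t$ and $\beta\ge\im r_t>a$ we have $\pi/2<\arg(J-1)<\pi$.
\begin{itemize}
\item On the {\it upward ray} $r_t+ix$, $x>0$, we have $\im g>0$. So $\im z'<0$, and $F$ increases.
\item On the {\it left ray} $r_t-x$, $x>0$, we have $\im g<0$. So $z'^2$ is never negative or zero, and $F$ is strictly monotonic for either sign of $\sqrt q$.
\end{itemize}

Let ${\cal O}'$ be the region bounded by $\gamma_1$, $[r_2,\infty)$ and the upward ray. In it $\im\rho>0$, and $F\to+\infty$ at infinity. In both ${\cal O}$ and ${\cal O}'$ the function $F$ is harmonic, has no critical points, and vanishes at exactly two boundary points, where it changes sign. By the maximum principle its zero set in each region is a single arc. We obtain
\be\label{arcs}
\ell_i\ \hbox{from $r_i$ to $r_t$, on which}\ \im\rho<0\,;\qquad
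\ell_o\ \hbox{from $r_o$ to $r_t$, on which}\ \im\rho>0\,.
\ee
These arcs and their mirror images bound a {\it lens} containing $r_+$ and $\gamma_1$. Inside it $F<0$.

Three level curves divide a neighborhood of $r_t$ into three sectors. One belongs to the lens. The {\it outer sector}, across $\ell_o$, contains the upward ray. Continuing $z$ counterclockwise from the upward ray to the left ray keeps $z'\to1$ at infinity, and so makes $F$ negative. The left ray therefore lies in the third, or {\it inner}, sector, across $\ell_i$. From now on $\sqrt q$ is continued into that sector through $\ell_i$. Then $F$ increases to $+\infty$ along the left ray.

\subsection{Signs of $\tau$, $\varpi$ and $\re\zeta$}

Going along $\ell_o$ from $r_o$ to $r_t$, the region $F<0$ is on the left, so $dz=i|dz|$. Thus $\tau=2\im\int_{r_o}^{r_t}dz>0$.

Next, integrate $r\,dr/(\Delta\sqrt q)$ around the upper half-plane slit along $\ell_o$, with $\sqrt q\sim r^2$ at infinity. The half-residues at $r_\pm$ cancel, and $\sqrt q=-i\sqrt{|q|}$ on $(-\xi_0,0)$. The imaginary part of Cauchy's theorem gives
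\be
\varpi=\frac a\tau\int_{-\xi_0}^0\frac{|r|\,dr}{\Delta\sqrt{|q|}}>0\,.
\ee

Finally, since $r_*'=(r^2+a^2)/\Delta$,
\be\label{zeta2}
\zeta=-r_*(r_t)-a^2\int_{r_t}^\infty\frac{dr}{r^2+a^2+\sqrt q}\,.
\ee
Take the integral along the upward ray. There $r^2+a^2$ and $\sqrt q=r\sqrt g$ have positive imaginary parts, so the integral has positive real part. For the first term, let $N_\pm=|r_t-r_\pm|^2=\xi_0^2+(1-\xi_0)r_\pm$. Then
\be\label{rers}
2\re r_*(r_t)=\xi_0+\ln N_++\frac{r_-}{b}\ln\frac{N_+}{N_-}\,.
\ee
Put $\epsilon=(1-\xi_0)r_-=\xi_0^3/r_+<\xi_0^2$. Since $N_+=1-\xi_0+\xi_0^2-\epsilon>1/2$, we have $\ln N_+\ge\ln(1-\xi_0+\xi_0^2)-2\epsilon$. Since $N_++N_-<1$, we have $\ln(N_+/N_-)\ge2(N_+-N_-)$, so the last term of (\ref{rers}) is at least $2\epsilon$. Therefore
\be
2\re r_*(r_t)\ge\xi_0+\ln(1-\xi_0+\xi_0^2)>\ln(1+\xi_0^3)>0\,,
\ee
and $\re\zeta<0$.

\section{Highly damped modes}
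\label{wkb}

\subsection{The angular equation}
\label{angular}

With $x=\cos\theta$, the constant $A$ is an eigenvalue of
\be
H=-\partial_x(1-x^2)\partial_x+\frac{(m+sx)^2}{1-x^2}+a^2k^2x^2-2iaksx-s\,.
\ee
Let $\kappa=a\re k$, and let $H_0$ be the self-adjoint operator with $\kappa^2x^2$ in place of the last three terms. By the harmonic approximation \cite{Simon}, its $p$th eigenvalue is $\nu\kappa+o(\kappa)$. The rescaled eigenfunction converges in $L^2$ to the $p$th Hermite function of $\sqrt\kappa\,x$.

On the circle $|A-\nu\kappa|=\kappa$ the resolvent of $H_0$ is $O(1/\kappa)$. Since $H_0\ge\kappa^2x^2$ and $|H-H_0|\le{\rm const}\,(1+\kappa|x|)$, it follows that $(H-H_0)(H_0-A)^{-1}=O(\kappa^{-1/2})$ there. So $H$ has exactly one eigenvalue inside the circle, and it is holomorphic in $k$. Its projector differs from that of $H_0$ by $O(\kappa^{-1/2})$.

Let $f$ be the $p$th Hermite function of $\sqrt{ak}\,(x-is/ak)$, cut off near $x=\pm1$. Then $\|(H-\nu ak)f\|=O(\|f\|)$. Applying the projector proves (\ref{prolate}). The rescaled eigenfunction of $H$ converges to the Hermite function in $L^2$, and hence, by the differential equation, locally in $C^2$. For even $p$ the limit is nonzero at the equator. This justifies our normalization and the estimate below Eq.~(\ref{I}).

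\subsection{The radial equation}

Define
\be
z=\int_{r_o}^r\frac{\sqrt q}{\Delta}dr'\,,\quad
S=kz+\int_{r_o}^r\frac{\nu a\Delta-2iamr'}{2\Delta\sqrt q}dr'\,,\quad
R_\pm=\frac{e^{\pm S}}{q^{1/4}(r^2+a^2\pm\sqrt q)^s}\,.
\ee
Note that $\re z=F$. Let $S_+$ and $S_-$ be the values of $S$ at $r_t$ and $\bar r_t$, reached along $\ell_o$ and its mirror image. Let $d$ be the distance to the nearer of these two points, capped at one.

\begin{lemma}\label{lem}
Eq.~(\ref{teuk}) has solutions, holomorphic in $k$, with the following behavior for $d\ge|k|^{-2/3}$. In each case $\varepsilon=O(|k|^{-1}d^{-3/2})$.
\begin{itemize}
\item $R_{\rm dn}=R_-(1+\varepsilon)$ on $[r_o,\infty)$, and on and just outside $\ell_o\cup\bar\ell_o$.
\item $R_{\rm out}=R_+(1+\varepsilon)$ on $(r_+,\infty)$ and in the closed lens.
\item $D=R_-(1+\varepsilon)$ on the left ray, and on and just outside $\ell_i\cup\bar\ell_i$. Here $R_-$ is continued above $r_+$.
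\end{itemize}
The first derivatives are $\pm kz'R_\pm(1+\varepsilon)$ in the same sense. For $R_{\rm dn}$ and $D$, $\varepsilon\to0$ at infinity. Near $r_t$ and $\bar r_t$, each estimate holds in its own sector and extends into the other two, up to any ray short of the opposite level curve.
\end{lemma}

\noindent{\it Proof.} By (\ref{teuk}) and (\ref{prolate}), $y=\Delta^{(s+1)/2}R$ satisfies $\Delta^2y''=(k^2q+kq_1+q_2)y$. Here
\be
q_1=\nu a\Delta-2iamr+s\left[(2r-1)(r^2+a^2)-4r\Delta\right],
\ee
and $q_2$ is a quadratic polynomial with coefficients bounded in $k$. Put $P=kz'+q_1/(2\Delta\sqrt q)$. The term of $P$ proportional to $s$ is $-s\,\partial_r\ln[(r^2+a^2+\sqrt q)/\sqrt\Delta]$. Hence $P^{-1/2}e^{\pm\int P}$ is a constant multiple of $\Delta^{(s+1)/2}R_\pm[1+O(1/kd)]$.

The Liouville--Green integral equation \cite{Olver} gives a solution that is recessive at the end of a path and is approximated by one of these functions. Its relative error is $O(e^{cV}-1)$ for a constant $c$, where
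\be
V=\int\left|\frac{q_2}{\Delta^2}-\frac{q_1^2}{4\Delta^2q}-P^{1/2}(P^{-1/2})''\right|\frac{|dr|}{|P|}\,.
\ee
This requires the kernel to be bounded along the path. Since $\im k$ is bounded, it suffices that $F$ be monotonic and $\im z$ bounded. The integrand of $V$ is $O(1/kr^2)$ at infinity and $O(1/kd^{5/2})$ near the turning points. It is $O(1/k)$ near $r_+$, because the approximations have the exact exponents there.

It remains to choose the paths. For $R_{\rm out}$, follow $\im z={\rm const}$ to $r_+$. For $R_{\rm dn}$, follow $\im z={\rm const}$ to a small level $F=\delta>0$, follow that level curve to the real axis, and continue to $+\infty$. For $D$, do the same on the far side of $\ell_i$, and leave along the left ray. In a neighboring sector, start along $\im z={\rm const}$ toward the solution's own sector. By Appendix~\ref{lens}, $F$ is monotonic on all these paths. They stay at a distance at least of order $d$ from the turning points, so $V=O(|k|^{-1}d^{-3/2})$. \hfill$\square$

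\subsection{Proof of Theorem \ref{thB}}

Let $R_{\rm up}$ be the outgoing solution, with $R_{\rm up}/R_+\to1$ as $r\to+\infty$. Continued from $\omega>0$, it keeps this form for $-\pi/2<\arg(kr)<5\pi/2$. It is therefore recessive on the left ray, reached by passing above $r_t$. One counterclockwise turn around $r_t$ sends $R_+$ to $-ie^{2S_+}R_-$. Hence
\be
D=ie^{-2S_+}R_{\rm up}\,.
\ee

Let ${\cal M}$ denote counterclockwise continuation around $r_+$, and put $\tilde D=e^{2\pi i\mu}{\cal M}D$. By the Lemma, $\tilde D=R_-(1+\varepsilon)$ along $\bar\ell_i$, with $R_-$ now continued below $r_+$.

Consider the Wronskians $\Delta^{s+1}(fg'-f'g)$ of the pairs $(R_{\rm dn},R_{\rm up})$, $(R_{\rm dn},R_{\rm out})$ and $(D,R_{\rm out})$. We evaluate them at $\infty$, $r_o$ and $r_i$ respectively. Each equals $2ka^{-2s}[1+O(1/k)]$. The Wronskian of $(\tilde D,R_{\rm out})$ equals that of $(D,R_{\rm out})$ exactly, because ${\cal M}R_{\rm out}=e^{2\pi i\mu}R_{\rm out}$. We evaluate the Wronskian of $(R_{\rm dn},\tilde D)$ on the third level curve from $\bar r_t$. There, in the branch used for $R_{\rm dn}$, one has $\tilde D=-ie^{-2S_-}R_+(1+\varepsilon)$. It follows that
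\be\label{conn}
D=c_0R_{\rm dn}+c_+R_{\rm out}\,,\qquad \tilde D=c_0R_{\rm dn}+c_-R_{\rm out}\,,
\ee
with $c_0=1+O(1/k)$ and $c_\pm=\pm ie^{-2S_\pm}[1+O(1/k)]$.

The eigenvalues $e^{\pm2\pi i\mu}$ of ${\cal M}$ are distinct, since $\Lambda\ne1$. So $e^{2\pi i\mu}-{\cal M}$ maps any solution to a multiple of $R_{\rm in}$. As (\ref{BC}) does not depend on the normalization of $R_{\rm in}$, we may take
\be\label{Rin}
R_{\rm in}=\Lambda D-\tilde D=\left(\Lambda-\frac{c_-}{c_+}\right)D-c_0\left(1-\frac{c_-}{c_+}\right)R_{\rm dn}\,.
\ee
The QNMs are thus the zeros of
\be
1-\frac{c_-}{c_+}=1+e^{2(S_+-S_-)}[1+O(1/k)]\,,\qquad
S_+-S_-=i\left[\tau(k+im\varpi)-2\nu\im\zeta_1\right].
\ee
Rouch\'e's theorem gives (\ref{kn}) and simplicity. By Cauchy's estimate, the coefficient of $R_{\rm dn}$ in (\ref{Rin}) has $k$-derivative $2i\tau[1+O(1/n)]$ at $k_n$.

At infinity $S-k(r+\ln r)\to S_\infty=S_++k\zeta+\nu\zeta_1-im\zeta_2$, and $r^2+a^2-\sqrt q\to a^2/2$. So at $k_n$
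\be\label{amps}
A_{\rm out}=i(\Lambda_n-1)\,2^{-s}e^{S_\infty-2S_+}\,,\qquad
\frac{dA_{\rm in}}{dk}=2i\tau\left(\frac{a^2}{2}\right)^{-s}e^{-S_\infty}[1+O(1/n)]\,.
\ee
Substituting into (\ref{BC}) gives (\ref{Bn}). \hfill$\square$

\section{The source integral}
\label{source}

\subsection{Reduction to two junctions}

At a QNM we have $\tilde D=D$ and $R_{\rm in}=(\Lambda_n-1)D$. Near $r_+$ the integrand of $I[D]$ is $(r-r_+)^{-2\mu}$ times a meromorphic function. Fix a real $r_0$ slightly to the left of $r_i$. Let $I_+$ and $I_-$ be the integrals from $r_0$ to $\infty$ passing above and below $r_+$.

The regularized integrals from $r_+$ to $r_0$ on the two sides have the form $e^{\mp2\pi i\mu}Y$, with the same $Y$. Eliminating $Y$ from $I[D]=e^{\mp2\pi i\mu}Y+I_\pm$ gives $I[R_{\rm in}]=\Lambda_nI_+-I_-$. With (\ref{amps}),
\be\label{CI}
C_n=\left(\frac{a^2}{2}\right)^s\frac{e^{S_\infty}}{4i\tau k_n}\,(\Lambda_nI_+-I_-)\,[1+O(1/n)]\,.
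\ee

We route $I_+$ through $r_t$ and use (\ref{conn}) beyond that point. It becomes a sum of three integrals leaving $r_t$: that of $-D$ to $r_0$, and those of $c_0R_{\rm dn}$ and $c_+R_{\rm out}$ to $\infty$. The three solutions add up to zero, as in Sec.~\ref{toy}. We treat $I_-$ in the same way at $\bar r_t$, using $\tilde D$.

\subsection{Zero angular momentum}

For $L=0$, Eq.~(\ref{geo}) becomes
\be
dt=-W\,dz\,,\qquad d\phi=\frac{ar}{q}\,dt\,,\qquad W=\frac{E}{\sqrt{E^2-1+1/\rho}}\,.
\ee
Unless $\rho\le0$, we have $\re W>0$, and $\im W$ has the sign of $\im\rho$. The function $\V$ has no zero in the closed lens, and $\sqrt\V=ia$ at $r_t$. In particular $t$ and $\phi$ are analytic at $r_t$, where $W=0$.

Moving toward $r_t$, we have $dz=i|dz|$ on $\ell_o$ and $dz=-i|dz|$ on $\ell_i$. By (\ref{arcs}), $\re t$ increases strictly on both arcs. This is the key fact: {\it on the boundary of the lens, $\re t$ is largest exactly at the turning points.}

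For $D$ and $R_{\rm dn}$ the size of the integrand is governed by $\re(t-z)$. Leave $r_t$ along the curve $z-z(r_t)>0$ in the solution's own sector, up to $F=\delta$. Then follow this level curve to the real axis. For $D$ we take the endpoint as $r_0$. For $R_{\rm dn}$ we continue to $+\infty$, and $t-z$ decreases along the way. Near $r_t$, where $|W|\le1/2$, these paths satisfy $\re(t-z)\le\re t(r_t)-F/2$. Elsewhere $\re(t-z)$ stays strictly below $\re t(r_t)$ if $\delta$ is small, by the key fact and continuity.

For $R_{\rm out}$ the size is governed by $\re(t+z)$. Follow $\gamma_1$ and then the real axis. On $\gamma_1$ we have $0<W<1$, so $d\re(t+z)=(1-W)dF<0$. On the real axis $t+z$ decreases by (\ref{ident}), at least linearly at infinity. It is analytic at $r_+$, so a small detour above that point preserves the inequality.

By Lemma~\ref{lem}, everything outside a fixed neighborhood of $r_t$ is therefore exponentially negligible. Inside it, use the variable $x=[\frac32k(z-z(r_t))]^{2/3}$. On compact sets of $x$ the radial equation converges to $y''=xy$. The Lemma bounds the three solutions and fixes their behavior at large $x$. Comparison with ${\rm Ai}(x)\sim e^{-2x^{3/2}/3}/(2\sqrt\pi x^{1/4})$ gives $c_0R_{\rm dn}/N\to{\rm Ai}(x)$, where
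\be\label{h}
N\left.\frac{dr}{dx}\right|_{r_t}=\frac{2\sqrt\pi\,h\,e^{-S_+}}{\sqrt k\,(r_t^2+a^2)^s}\,,\qquad
h=\lim_{r\to r_t}\frac{r-r_t}{q^{1/4}\left[\frac32(z-z(r_t))\right]^{1/2}}\,.
\ee
The limit is taken in the outer sector along $z-z(r_t)>0$, and $h^2=\Delta(r_t)/q'(r_t)$. Divided by $N$, the other two solutions converge to multiples of the other two $y_j$. The multiples equal one, because the sum vanishes.

On this scale $k[t-t(r_t)]=O(k^{-1/3})$, since $t'(r_t)=0$. Each $\partial_r$ costs only $k^{2/3}$, so the term of (\ref{I}) proportional to $k^{|s|}$ dominates. On the three paths the rescaled integrands are bounded by a constant times $e^{-c|x|^{3/2}}$, with $c>0$. Dominated convergence now reduces $I_+$ to (\ref{airy}) with $\eta=0$. Using $r^2+a^2=-r\Delta$ at $r_t$, we find
\be\label{Ip}
I_+=\frac{2\sqrt\pi\,h\,r_t^2}{ia\sqrt k}\,(-ia^2k)^{|s|}\,e^{-S_++kt(r_t)-im\phi(r_t)}\,[1+o(1)]\,.
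\ee
To obtain $I_-$, conjugate $h$, $r_t$, $t(r_t)$, $\phi(r_t)$ and the two factors $i$ in the prefactor, and replace $S_+$ by $S_-$. Substitution into (\ref{CI}) gives the two terms of (\ref{Cn}) with the constants (\ref{K}), each up to a factor $1+o(1)$.

It remains to exclude cancellation between them. At the QNMs $\re(S_+-S_-)\to0$ and $\im k_n\to|m|\varpi$. Therefore
\be\label{G}
\left|\frac{\Lambda_nI_+}{I_-}\right|\to e^{-2|m|G}\,,\qquad
G=\varpi\left[\im t(r_t)+\frac{2\pi r_+}{b}\right]+\im\phi(r_t)+\frac{2\pi a}{b}\,.
\ee
On $(r_-,r_+)$, reached from above, $\im t=-\pi r_+/b$ and $\im\phi=-\pi a/b$. Along $\ell_i$ toward $r_t$ we have $d\im t=\re W\,|dz|>0$. Along $\gamma_1$ toward $r_t$, Eq.~(\ref{dz}) shows that $d\im\phi$ has the sign of the cosine of
\be
\Theta-\arg(r-\xi)=[\theta-\arg(r+\xi)]-\tfrac12[\arg(r-\xi)-\theta]\,.
\ee
This is the difference of two numbers in $(0,\pi/2)$, so the cosine is positive. Hence $G>\pi(\varpi r_++a)/b>0$. This proves Theorem~\ref{thC} for $L=0$.

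\subsection{Small angular momentum}

Outside a fixed small neighborhood of $r_t$, the strict inequalities on our paths persist for small $L$. On compact parts this follows by continuity, and at large $r$ from (\ref{ident}). Only the local analysis changes.

Put $\frac23\sigma^3=z-z(r_t)$, so that $r$ is an analytic function of $\sigma^2$. Apart from the common factor $e^{-S_+}$, the three integrands have the same exponent $k\Phi$, where
\be
\Phi(\sigma)=t-\tfrac23\sigma^3=t(r_t)+\eta\sigma^2-\tfrac23\sigma^3+O(\sigma^4)\,.
\ee
By the Lemma, these forms hold for the three solutions inside the half-planes centered on $\arg\sigma=0$ and $\pm2\pi/3$. From (\ref{geo}) and (\ref{roots}), with $\Delta_t=\Delta(r_t)$,
\be
\eta^3=\frac{t'(r_t)^3\Delta_t^2}{q'(r_t)}=\frac{iL^3}{\Delta_t(3+\Delta_t)}\,[1+O(L)]\,.
\ee
Since $\Delta_t$ is not real and $|\Delta_t|=\xi_0<1/2$, the denominator is not real. So for small $L\ne0$ the argument of $\eta^3$ stays away from $\pm\pi/2$.

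There is a nondegenerate saddle at $\sigma_c=\eta[1+O(\eta)]$. By (\ref{ident}) it corresponds to $r=r_c$, and
\be\label{dPhi}
\Phi'(\sigma)=2\sigma(\sigma_c-\sigma)\,[1+O(|\sigma|+|\eta|)]\,.
\ee
After rotating $\sigma$ by a cube root of unity there are two cases. In both we use rays parametrized by $\lambda\ge0$. We quote $d\Phi/d\lambda$ without the last factor of (\ref{dPhi}). Its argument stays away from $\pm\pi/2$, so that factor does not change the sign of the real part in a small neighborhood.

(i) $|\arg\sigma_c|<\pi/6$. Keep the junction at $r_t$. On the ray $\sigma=\lambda\sigma_c$ we have $d\Phi/d\lambda=2\sigma_c^3\lambda(1-\lambda)$, so $\re\Phi$ has its only maximum at the saddle. On the rays $\sigma=\lambda e^{\pm2\pi i/3}$ we have $d\Phi/d\lambda=2\lambda(\sigma_ce^{\pm4\pi i/3}-\lambda)$, whose real part is negative. These two integrals are exponentially smaller than the first.

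(ii) $|\arg(-\sigma_c)|<\pi/6$. Move the junction to $r_c$. On the rays $\sigma=\sigma_c+\lambda e^{\pm2\pi i/3}$ we have $d\Phi/d\lambda=-2\lambda(\sigma_ce^{\pm4\pi i/3}+\lambda)$, whose real part is negative. The third path is $\sigma=-\sigma_c+\lambda$, along which $\re\Phi$ also decreases. It starts at a lower value, because $\Phi(-\sigma_c)-\Phi(\sigma_c)=\frac43\sigma_c^3$. Near $r_c$ the third solution is exponentially smaller than the first two, so these are opposite to leading order. Their integrals join into one passage through the saddle.

In both cases the rays leave the neighborhood inside their own sectors. There $\re[\Phi-\Phi(\sigma_c)]<0$ for small $L$, and they can be joined to the previous paths. Laplace's method gives
\be
I_+={\rm const}\times k^{|s|-1/2}\,e^{-S_++k\Phi(\sigma_c)}\,[1+o(1)]\,.
\ee
The only factor of the constant that could vanish comes from the operator in (\ref{I}). It is the $|s|$th power of $a\sqrt\V-Lr^2+(aE-L)\sqrt q$ at $r_c$, and this quantity tends to $ia^2\ne0$ as $L\to0$. Since $\Phi(\sigma_c)+\zeta=U$, Eq.~(\ref{CI}) gives the two terms of (\ref{Cn}).

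The saddles of $I_+$ and $I_-$ are mirror images. The limit in (\ref{G}) therefore again has the form $e^{-2|m|G}$, with $G$ independent of $s$, $m$ and $p$ and continuous at $L=0$. So $G>0$ for small $|L|$, and Theorem~\ref{thC} is proved. \hfill$\square$

\subsection{Slow rotation}
\label{slow}

As $a\to0$ we have $\xi_0\sim a^{2/3}$ and $r_t\sim a^{2/3}e^{i\pi/3}$. Eq.~(\ref{rers}) gives $\re r_*(r_t)\sim a^{4/3}/4$. In (\ref{zeta2}) we put $r=xr_t$ and use dominated convergence:
\be
-\frac{\re\zeta}{a^{4/3}}\to\frac14+\frac12\int_1^\infty\left(x-\sqrt{x^2-1/x}\right)dx
=\frac{\sqrt\pi\,\Gamma(1/3)}{8\,\Gamma(5/6)}\,.
\ee
For $L=0$, on the segment from $0$ to $r_t$ we have, up to constant factors, $|q|\lesssim a^2|r|$, $|\Delta|\gtrsim|r|$ and $|\V|\gtrsim|r|(|r|+a)^2$. Then (\ref{geo}) gives $t(r_t)-t(0)=O(a^{3/2})$. Finally $\re t(0)=v_S-\re r_*(0)=v_S+O(a^2\ln a)$, and Eq.~(\ref{small}) follows.

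\end{document}
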